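\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Bh}{{\mathcal B}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\FL}{{\mathcal{FL}}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ph}{{\mathcal P}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\card}{\mathrm{card}\,}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\RRe}{\mathrm{Re}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tei}{\, | \,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
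\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rems}{\medskip\noindent {\bf Remarks}}{\medskip}
\newenvironment{proofof}{\noindent {\bf Proof of}}{\mbox{}\hfill$\Box$\medskip}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\title{On the explicit formulas for varieties over finite fields as transversal index theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An explicit formula compares a sum over the zeroes and poles of a zeta function with a sum over primes. We consider the zeta function of a smooth projective geometrically connected variety $Y$ of dimension $d \ge 1$ over $\F_q$. The word ``variety'' will always have this meaning. Put $P_j(T) = \det (1 - T \Fr \tei H^j (Y \otimes \oF_q , \Q_{\ell}))$, so that
\[
\zeta_Y (s) = \prod_y (1 - Ny^{-s})^{-1} = \prod_{j=0}^{2d} P_j (q^{-s})^{(-1)^{j+1}} \; ,
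\]
where $y$ runs over the closed points. By Deligne \cite{De1}, $P_j$ has integer coefficients and the zeroes of $P_j (q^{-s})$ lie on the line $\RRe s = j/2$. For $\alpha \in C^{\infty}_0 (\R)$ let $\Phi (s) = \int_{\R} e^{ts} \alpha (t) \, dt$. Poisson summation, the Lefschetz trace formula and Poincar\'e duality give
\begin{align}
\label{eq:ef}
\sum_{j=0}^{2d} (-1)^j \sum_{P_j (q^{-\rho}) = 0} \Phi (\rho) = {} & \alpha (0) \chi (Y) \log q + \sum_y \log Ny \sum_{k \ge 1} \alpha (k \log Ny) \\
& + \sum_y \log Ny \sum_{k \le -1} Ny^{dk} \alpha (k \log Ny) \; . \nonumber
\end{align}

For an elliptic curve, Deninger \cite{D1} showed that \eqref{eq:ef} is a transversal index theorem. He constructed a compact $3$-dimensional laminated space, foliated by Riemann surfaces, with a flow which multiplies the leafwise metric by $e^t$. The closed orbits correspond to the closed points, and the $\rho$ are the eigenvalues of the generator of the flow on leafwise harmonic $L^2$-forms. We call a $(2d+1)$-dimensional system with these properties a {\it model} of $Y$. The precise definition is in section \ref{sec:2}.

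Filali and Lemma \cite{FL} found models for ordinary abelian varieties. Like Deninger, they lift the variety and its Frobenius to characteristic zero. Leichtnam \cite{L} proved a trace formula for a class of laminated spaces patterned on Deninger's example, leaving open whether other curves are covered by it. We know of no further varieties for which a model appears in the literature, although the dictionary in \cite{D2} asks for a foliated system for every $Y$.

In this note we determine all varieties which have a model. The answer, theorem \ref{t51}, is that $Y$ has one if and only if there are a closed subgroup $G \subset U(d)$ and an element $u \in U(d)$ normalizing $G$ such that
\begin{equation}
\label{eq:crit}
\card Y (\F_{q^n}) = \int_G | \det (1 - q^{n/2} u^n h) |^2 \, dh \qquad \mbox{for all} \; n \ge 1 \; .
\end{equation}
Here $dh$ is the Haar probability measure. The condition holds for all abelian varieties, for projective spaces and for Grassmannians. It fails if $\chi (Y) < 0$, and it fails for K3 surfaces. For surfaces we give the complete list.

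The obstruction disappears if the de Rham complex is given coefficients. Theorem \ref{t61} shows that for {\it every} variety $Y$, formula \eqref{eq:ef} is the index formula for the leafwise de Rham complex with values in a $\Z/2$-graded flat bundle, on a compact system of the same kind and of dimension $2d+1$.

Section \ref{sec:2} contains the analysis. In section \ref{sec:3} we treat arbitrary abelian varieties and the projective line. There the bijection between closed points and closed orbits comes from the group law. Section \ref{sec:4} contains the main construction, a system with prescribed holonomy group and prescribed closed orbits. The two theorems above follow in sections \ref{sec:5} and \ref{sec:6}. The general construction takes the arithmetic of $Y$ as an input and depends on choices. It is not functorial, and it gives no new proof of Deligne's theorem.

We borrow several ideas from tiling theory: the hull of a substitution as a lamination with an expanding homeomorphism \cite{AP}, dense rotations as in the pinwheel tiling \cite{R}, and tilings of infinite local complexity \cite{F}. Unwanted periodic points are avoided by means of Kat\v{e}tov's three set lemma \cite{K}, in the topological form of \cite{BK}.

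\section{Harmonic forms on homothetic systems}
\label{sec:2}

Let $V = \C^d$ and $K = U(d)$, and let $\Lambda^j$ be the $j$-th exterior power of $\Hom_{\R} (V , \C)$. A {\it homothetic system} of dimension $2d+1$ consists of the following data.
\begin{itemize}
\item A compact metrizable foliated space $(X , \FL)$ in the sense of \cite{MS}, whose leaves are complex manifolds, and a flow $\phi^t$. Locally $X$ is the product of a ball in $V$, a totally disconnected space and an interval. The balls are the plaques, and $\phi^t$ is translation in the interval.
\item A hermitian metric $g$ on $T \FL$ with $\phi^{t*} g = e^t g$.
\item A $\phi^t$-invariant probability measure $\mu$, which is locally the product of the leafwise volume and a holonomy invariant transverse measure.
\end{itemize}
``Smooth'' means smooth along the leaves, with all leafwise derivatives continuous on $X$. The metric is assumed to be smooth, and forms are complex valued. Let $d^{\dagger}_{\FL}$ be the formal adjoint of the leafwise differential $d_{\FL}$ and let $\tilde{d}_{\FL} = d^{\dagger *}_{\FL}$. As in \cite{D1} we consider the spaces of $L^2$-forms
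\[
\Harm^{j} (X) = \Ker \tilde{d}_{\FL} \cap \Ker (\tilde{d}_{\FL})^* \quad \mbox{in degree} \; j \; .
\]
If the operators $S_j (\alpha) = \int \alpha (t) \phi^{t*} \, dt$ on $\Harm^j (X)$ are of trace class, the transversal index is defined by $\Ind_t (d_{\FL}) (\alpha) = \sum_j (-1)^j \Tr \, S_j (\alpha)$.

We call $X$ a {\it model} of $Y$ if the following two conditions hold.
\begin{itemize}
\item[(M1)] There is a bijection $y \mapsto \gamma_y$ from the closed points of $Y$ to the closed orbits of $\phi^t$, with $l (\gamma_y) = \log Ny$.
\item[(M2)] For each $j$, the space $\Harm^j (X)$ has an orthogonal basis of eigenvectors of the flow. The eigenvalues are the $e^{t \rho}$, where $\rho$ runs over the zeroes of $P_j (q^{-s})$ with multiplicities.
\end{itemize}
Since $\Phi$ decays rapidly on vertical lines, $S_j (\alpha)$ is then of trace class, with trace $\sum_{\rho} \Phi (\rho)$. Formula \eqref{eq:ef} becomes the following identity in $\Dh' (\R)$:
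\begin{equation}
\label{eq:ind}
\Ind_t (d_{\FL}) = \chi (Y) \log q \cdot \delta_0 + \sum_{\gamma} l (\gamma) \Big( \sum_{k \ge 1} \delta_{k l (\gamma)} + \sum_{k \le -1} e^{dkl (\gamma)} \delta_{k l (\gamma)} \Big) \; .
\end{equation}
For elliptic curves, (M2), (M1) and \eqref{eq:ind} are the assertions 3.1, 3.3 and 3.4 of \cite{D1}.

The leaves of a homothetic system are flat K\"ahler manifolds. Indeed, let $R$ be their curvature tensor and $J$ their complex structure. The continuous functions $|R|$ and $|\nabla J|$ on the compact space $X$ are multiplied by $e^{-t}$ and $e^{-t/2}$ under the flow, so they vanish.

Let $\Ph$ be the bundle of unitary frames $p : V \to T_x \FL$, with the measure given by $\mu$ and Haar measure on the fibres. The leaves are complete and flat. Hence $V$ acts on $\Ph$, an element $v$ transporting $p$ along the geodesic with initial vector $p(v)$. This action preserves the measure, because it preserves the volume along the leaves and the transverse measure is invariant. The flow lifts to
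\[
\tilde{\phi}^t (p) = e^{-t/2} \, T \phi^t \circ p \; .
\]
The lift preserves the measure and commutes with $K$. Both $K$ and $\tilde{\phi}^t$ normalize the action of $V$.

A finite dimensional unitary representation $W$ of $K$ defines a hermitian bundle on $X$ which is flat along the leaves. We define $\Harm^j (X , W)$ as above. A $j$-form with values in this bundle is a function $\omega : \Ph \to \Lambda^j \otimes W$ with $\omega (pk) = k^{-1} \omega (p)$, and $\phi^{t*} \omega = e^{jt/2} \omega \circ \tilde{\phi}^t$.

\begin{prop}
\label{t21}
$\Harm^j (X , W)$ consists of the $V$-invariant $L^2$-forms.
\end{prop}

\begin{proof}
Let $\partial_1 , \ldots , \partial_{2d}$ be the derivatives along the $V$-action for a real orthonormal basis of $V$. Then $d_{\FL}$ and $d^{\dagger}_{\FL}$ are linear combinations of the $\partial_b$ with constant coefficients, and $\Delta = d_{\FL} d^{\dagger}_{\FL} + d^{\dagger}_{\FL} d_{\FL} = - \sum \partial^2_b$. If $\psi \in C^{\infty}_0 (V)$ is radial and $\eta$ is a continuous form, the convolution $\psi * \eta$ is a smooth form.

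A harmonic form $\omega$ is orthogonal to the images of $d_{\FL}$ and $d^{\dagger}_{\FL}$. It is therefore orthogonal to $\Delta (\psi * \eta) = (\Delta \psi) * \eta$ for all $\eta$, and so $(\Delta \psi) * \omega = 0$. In the spectral decomposition of the unitary action of $V$, this convolution is multiplication by $|\xi|^2 \hat{\psi} (\xi)$. As $\psi$ is arbitrary, $\omega$ has its spectral support in $\xi = 0$. This means that $\omega$ is invariant.

Conversely let $\omega$ be invariant. Choose continuous forms $\eta_n \to \omega$ in $L^2$ and assume that $\int \psi = 1$. Then $\psi * \eta_n \to \omega$, and the derivatives of $\psi * \eta_n$ tend to zero because $(\partial_b \psi) * \omega = 0$. Thus $\omega$ is killed by the closures of $d_{\FL}$ and of $d^{\dagger}_{\FL}$. The first closure is a restriction of $\tilde{d}_{\FL}$, and the second is $(\tilde{d}_{\FL})^*$.
\end{proof}

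Let $G \subset K$ be a closed subgroup, let $u \in K$ normalize $G$, and put $a = \sqrt{q} \, u$. We say that $X$ has {\it type} $(G , u)$ if for all $j$ and $W$
\begin{equation}
\label{eq:type}
\Harm^j (X , W) \cong \{ \eta \in L^2_{\mathrm{loc}} (\R , (\Lambda^j \otimes W)^G) \tei \eta (t + \log q) = q^{j/2} u^{-1} \eta (t) \} \; ,
\end{equation}
where the flow acts on the right by translation and the squared norm is a multiple of $\int_0^{\log q} e^{-jt} |\eta (t)|^2 \, dt$. On $\Lambda^j$ the operator $q^{j/2} u^{-1}$ is the pullback $a^*$. Let $\eta_0$ run over an orthonormal eigenbasis of $(\Lambda^j)^G$, with $a^* \eta_0 = \beta \eta_0$. The functions $e^{t \rho} \eta_0$ with $q^{\rho} = \beta$ then form an orthogonal eigenbasis of $\Harm^j (X)$. So a system of type $(G , u)$ satisfies (M2) exactly when
\begin{equation}
\label{eq:Pj}
P_j (T) = \det (1 - T a^* \tei (\Lambda^j)^G) \qquad \mbox{for all} \; j \; .
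\end{equation}

\begin{prop}
\label{t22}
A homothetic system which satisfies (M2) for $j = 0$ has type $(G , u)$ for some $G$ and $u$.
\end{prop}

\begin{proof}
The group $K \times \R$ acts on the algebra of $V$-invariant functions in $L^{\infty} (\Ph)$. By Mackey's point realization theorem (\cite{Z}, appendix B) this algebra is $L^{\infty} (Q)$ for a standard probability space $Q$ with a measure preserving Borel action of $K \times \R$. Since $K$ is compact, $Q / K$ is standard. By proposition \ref{t21} we have $L^2 (Q / K) = \Harm^0 (X)$. The flow on $Q/K$ therefore has the simple discrete spectrum $(2 \pi i / \log q) \Z$. By von Neumann's theorem on such flows it is isomorphic to translation on $\R / (\log q) \Z$, up to invariant null sets.

Hence a single orbit of $K \times \R$ has full measure in $Q$. Let $p_0$ be a point of this orbit and let $G$ be its stabilizer in $K$, a closed subgroup. We have $\tilde{\phi}^{\log q} p_0 = p_0 u$ for some $u \in K$, and $u$ normalizes $G$ because the flow commutes with $K$. By proposition \ref{t21}, harmonic forms are $K$-equivariant functions $\omega$ on $Q$. Setting $\eta (t) = e^{jt/2} \omega (\tilde{\phi}^t p_0)$ we get \eqref{eq:type}.
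\end{proof}

All our examples will be suspensions. Let $M$ be a compact metrizable lamination with totally disconnected transversals and flat K\"ahler leaves of complex dimension $d$. Denote the metric by $g_0$, and let $\mu_0$ be a probability measure given by the leafwise volume and an invariant transverse measure. Let $\varphi$ be a leafwise holomorphic homeomorphism of $M$ which preserves $\mu_0$ and satisfies $\varphi^* g_0 = q g_0$. Put
\[
X = (M \times \R) \, / \, (x , t + \log q) \sim (\varphi (x) , t) \; .
\]
With the translation flow, the metric $e^t g_0$ and the measure $\mu_0 \otimes dt / \log q$, this is a homothetic system. Its closed orbits of length $n \log q$ correspond to the $\varphi$-orbits of order $n$.

\begin{prop}
\label{t23}
Assume that the unitary frame bundle of $M$ has a reduction $\Hh$ to $G$ which is stable under $V$ and under $p \mapsto T \varphi \circ p \circ a^{-1}$. If $V$ acts ergodically on $\Hh$, then $X$ has type $(G , u)$.
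\end{prop}

\begin{proof}
A $V$-invariant form on $M$ is a $V$-invariant and $G$-equivariant function on $\Hh$. By ergodicity it is a constant in $(\Lambda^j \otimes W)^G$, and $\varphi^*$ acts on these constants by $q^{j/2} u^{-1}$. By proposition \ref{t21} and Fubini's theorem, a harmonic form on $X$ is a family $\eta (t)$ of such forms with $\eta (t + \log q) = \varphi^* \eta (t)$.
\end{proof}

\section{Abelian varieties and the projective line}
\label{sec:3}

Let $A$ be an abelian variety of dimension $d$ over $\F_q$, with Frobenius endomorphism $\pi$, and let $p$ be the characteristic. We use the following facts (\cite{Mu} \S\S\,19, 21 and \cite{Dem} Ch.~V). The algebra $\Q [\pi]$ is semisimple. There is a monic $P \in \Z [T]$ of degree $2d$, with all roots of absolute value $\sqrt{q}$, such that $\deg (m - n \pi) = n^{2d} P (m/n)$. It is the characteristic polynomial of $\pi$ on $T_{\ell} A$ for $\ell \neq p$. On $T_p A = \varprojlim A [p^n] (\oF_q)$ the characteristic polynomial is the factor of $P$ whose roots are $p$-adic units.

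\begin{theorem}
\label{t31}
Every abelian variety $A$ over $\F_q$ has a model. It is the suspension of a solenoid $M = \varprojlim (V / \Gamma , a)$, where $\Gamma \subset V$ is a lattice, $a \in \sqrt{q} \, U(d)$ and $a \Gamma \subset \Gamma$. There is an isomorphism from the group of periodic points of $M$ to $A (\oF_q)$ which carries $a$ to $\pi$.
\end{theorem}

\begin{proof}
We replace the lift to characteristic zero by a lattice which is chosen one prime at a time. Let $\Gamma_{\Q}$ be the semisimple $\Q [T]$-module with characteristic polynomial $P$, and write $\pi$ for the action of $T$. By semisimplicity, $\Gamma_{\Q} \otimes \Q_{\ell} \cong T_{\ell} A \otimes \Q$ for $\ell \neq p$. Likewise $\Gamma_{\Q} \otimes \Q_p$ is the sum of $T_p A \otimes \Q$ and a space on which $\pi$ is topologically nilpotent.

Fix a $\pi$-stable lattice $\Gamma_0 \subset \Gamma_{\Q}$. For almost all $\ell$ the ring $\Z [\pi] \otimes \Z_{\ell}$ is a product of discrete valuation rings, and then $\Gamma_0 \otimes \Z_{\ell} \cong T_{\ell} A$ as modules. Changing $\Gamma_0$ at the remaining primes we get a $\pi$-stable lattice $\Gamma$ with
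\[
\Gamma \otimes \Z_{\ell} \cong T_{\ell} A \quad (\ell \neq p) \; , \qquad \Gamma \otimes \Z_p \cong T_p A \oplus \Gamma_{\mathrm{nil}} \; ,
\]
where $\pi$ is topologically nilpotent on $\Gamma_{\mathrm{nil}}$.

Degrees are non-negative, so $P \ge 0$ on $\R$ and the real roots of $P$ have even multiplicity. Hence $\Gamma \otimes \R$ is a sum of planes, on each of which $\pi$ acts as a complex number of absolute value $\sqrt{q}$. This identifies $\Gamma \otimes \R$ with $V$ and $\pi$ with $a = \sqrt{q} \, u$ for a unitary $u$.

The compact group $M$ equals $(V \times \varprojlim \Gamma / a^n \Gamma) / \Gamma$. We give it its Haar measure and the automorphism $\varphi$ induced by $a$. The image of $V$ in $M$ is dense, so $V$ acts ergodically. By proposition \ref{t23} the suspension has type $(1 , u)$. The cohomology of $A$ is the exterior algebra on $H^1$, so \eqref{eq:Pj} holds.

The periodic points of $\varphi$ project isomorphically onto the periodic points of $a$ on $V / \Gamma$. These are torsion points, since $a^n - 1$ is invertible on $V$. The torsion subgroup is $\bigoplus_{\ell} \Gamma \otimes \Q_{\ell} / \Z_{\ell}$. On $\Gamma_{\mathrm{nil}} \otimes \Q_p / \Z_p$ only $0$ is periodic. On the other summands $a$ is invertible, so that all points are periodic. The periodic points thus form the module $\bigoplus_{\ell} T_{\ell} A \otimes \Q_{\ell} / \Z_{\ell} = A (\oF_q)$, where $\ell = p$ is included.
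\end{proof}

Related descriptions of $A (\oF_q)$ as a module are due to Lenstra and Springer, see \cite{Sp}.

For an elliptic curve $E$ we have $E / \pm 1 = \PP^1$. The corresponding quotient of the solenoid has cone points. They can be removed without changing the periodic points, by the device which produces the paperfolding sequences.

\begin{theorem}
\label{t32}
Let $E$ be an elliptic curve over $\F_q$ and $M_E$ its solenoid. Then $\PP^1$ has a model which is the suspension of a lamination $M$ with an equivariant map $M \to M_E / \pm 1$. This map identifies the periodic points of $M$ with $E (\oF_q) / \pm 1 = \PP^1 (\oF_q)$.
\end{theorem}

\begin{proof}
Put $N = \Gamma_{\mathrm{nil}} \otimes \Q$ and $\Gamma' = \Gamma [a^{-1}]$. The group $\Gamma'$ embeds into $\C$ and into $N$, and $M_E = (\C \times N) / \Gamma'$ as in \cite{D1}. All the maps $1 + a^k$ are invertible on $N$. Hence $-1$ acts freely on the compact totally disconnected space $(N \setminus 0) / a^{\Z}$. There is therefore a locally constant function $\varepsilon : N \setminus 0 \to \{ \pm 1 \}$ with $\varepsilon (av) = \varepsilon (v)$ and $\varepsilon (-v) = - \varepsilon (v)$.

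Let $N_0 = \frac{1}{2} \Gamma' \subset N$. Let $\tilde{N}$ be the closure in $N \times \{ \pm 1 \}^{N_0}$ of the graph of $v \mapsto (\varepsilon (v - w))_{w \in N_0}$ over $N \setminus N_0$. The projection $\tilde{N} \to N$ is proper. It has two points over each $w \in N_0$ and one over every other point. So the Haar measure of $N$ lifts to $\tilde{N}$.

The group $H$ of maps $x \mapsto \pm a^n x + \gamma$, with $n \in \Z$ and $\gamma \in \Gamma'$, acts on $\C$, $N$ and $\tilde{N}$. Let $H_0$ be the subgroup where $n = 0$. It acts properly and cocompactly on $\C \times \tilde{N}$. It also acts freely, since $x \mapsto \gamma - x$ fixes only $\gamma / 2$ in $N$ and exchanges the two points above it. Put $M = (\C \times \tilde{N}) / H_0$, with $\varphi$ induced by $a$. The double cover $(\C \times \tilde{N}) / \Gamma'$ is measurably isomorphic to $M_E$. By proposition \ref{t23} the suspension has type $(\{ \pm 1 \} , u)$, and \eqref{eq:Pj} holds for $\PP^1$.

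A periodic point of $M_E / \pm 1$ is represented by a pair $(z , v)$ fixed by some $h \in H \setminus H_0$. We must show that its fibre in $M$ is a single point. This is clear if $v \notin N_0$. If $v \in N_0$, the reflection $x \mapsto 2v - x$ lies in $H_0$ and commutes with $h$. It therefore fixes $z$, the only fixed point of $h$ in $\C$, and it exchanges the two points above $(z , v)$.
\end{proof}

The leaves are flat, so Connes' Euler characteristic of this foliation is zero. The coefficient of $\delta_0$ in \eqref{eq:ind} is nevertheless $2 \log q$. On manifolds the two numbers agree, see \cite{D1} theorem 2.2.

\section{Generalized solenoids with prescribed holonomy and closed orbits}
\label{sec:4}

Let $G \subset U(d)$ be a closed subgroup and let $u \in U(d)$ normalize $G$. Put $\lambda = \sqrt{q}$ and $a = \lambda u$. Let $\sigma$ be a permutation of a non-empty set $\Pi$ whose orbits are finite, with finitely many orbits of each order.

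\begin{theorem}
\label{t41}
There is a pair $(M , \varphi)$ as in section \ref{sec:2} whose suspension has type $(G , u)$, and which has the following properties.\\
a) The periodic points of $\varphi$ are in bijection with $\Pi$, and $\varphi$ corresponds to $\sigma$.\\
b) Every leaf of $M$ is dense.\\
c) Near a point of period $n$ there is a chart in which $\varphi^n (v , z) = (a^n v , \kappa (z))$. The map $\kappa$ multiplies the transverse measure by $q^{-dn}$, and its iterates shrink a transversal neighbourhood to the point.
\end{theorem}

Property c) is the local structure from which Leichtnam \cite{L} explains the weights in \eqref{eq:ind} for elliptic curves. The space $M$ will consist of nested packings of $V$ by framed balls. We need some preparations.

Let $S$ be the group of maps $v \mapsto h a^n v + b$ with $h \in G$, $n \in \Z$ and $b \in V$. We call $n$ the {\it level} of such a map. Let $S_0 = V \rtimes G$ be the subgroup of level zero, let $t_v$ be translation by $v$, and let $B$ be the closed unit ball. An element $f \in S$ of level $n$ gives the ball $fB$ of radius $\lambda^n$, and we call $f(0)$ the {\it centre} of $f$.

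We first pack $B$. Say that a closed ball is {\it allowed} if the concentric ball with $\lambda$ times its radius lies in $B$. For $n = 1, 2, \ldots$ in turn, choose a maximal family of allowed balls of radius $\lambda^{-n}$ which are disjoint from each other and from the balls chosen before. The first family consists of $B_0 = \lambda^{-1} B$. Call the chosen balls $B_i$, $i \in I$, and their radii $\lambda^{-n_i}$. They have the following property:
\begin{equation}
\label{eq:near}
\begin{array}{l}
\mbox{for $x \in B$ and $r = \lambda^{-n}$, $n \ge 1$, some $B_i$ of radius at least $r$} \\
\mbox{has distance at most $(\lambda + 1) r$ from $x$.}
\end{array}
\end{equation}
Indeed, there is an allowed ball of radius $r$ with centre within $\lambda r$ of $x$, and by maximality it meets such a $B_i$.

This $B_i$ contains a ball of radius $r$ lying within $(\lambda + 3) r$ of $x$. So $B \setminus \bigcup B_i$ has no Lebesgue density point, and the numbers $p_i = q^{-dn_i}$ add up to $1$. In particular $I$ is infinite. Choose $s_i \in S$ with $s_i B = B_i$ and with linear part $a^{-n_i} h_i$, in such a way that $s_0 = a^{-1}$ and that the $h_i$ are dense in $G$.

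Next we define a space of addresses. Choose a surjection $\tau : I \setminus \{ 0 \} \to \Pi$. Let $\Sigma$ be the set of sequences $\omega = (i_k , y_k)_{k \ge 1}$ in $I \times \Pi$ such that
\[
y_k = \tau (i_k) \quad \mbox{if} \; i_k \neq 0 \; , \qquad y_k = \sigma (y_{k+1}) \quad \mbox{if} \; i_k = 0 \; ,
\]
and such that $(i_k)$ is either eventually zero or not eventually periodic. In the product topology $\Sigma$ is separable, metrizable and zero-dimensional.

Prefixing the letter $i$, with the label $y$ that it forces, is a homeomorphism $\kappa_i$ from $\Sigma$ onto the clopen set $\{ i_1 = i \}$. For $y \in \Pi$ let $o_y$ be the point with $y_1 = y$ and all $i_k = 0$. Then $\kappa_0 o_y = o_{\sigma y}$. For a word $w = i_1 \ldots i_k$, possibly empty, put
\[
\kappa_w = \kappa_{i_1} \circ \ldots \circ \kappa_{i_k} \qquad \mbox{and} \qquad s_w = s_{i_k} \cdots s_{i_1} \; .
\]
Every non-empty open subset of $\Sigma$ contains a set $\kappa_w \Sigma$. For if $(i_1 , y_1) , \ldots , (i_k , y_k)$ are prescribed, the labels are forced by the letters when $i_k \neq 0$. When $i_k = 0$ they are forced after appending a letter $i$ with $\tau (i) = \sigma^{-1} y_k$.

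A sequence $(i_k)$ which is not eventually periodic determines its labels. So the product measure with weights $p_i$ defines a probability measure $m$ on $\Sigma$, and $\kappa_i$ multiplies $m$ by $p_i$.

For $\omega \in \Sigma$ we set
\[
D_{\omega} = \{ s_w^{-1} s_{w'} \tei \omega \in \kappa_w \Sigma , \; w' \; \mbox{any word} \} \subset S \; .
\]
Call $f s_i$ a {\it child} of $f$. Then $D_{\omega}$ is a tree, consisting of the chain of ancestors $s_w^{-1}$ of $1$ and all their descendants. The balls of two of its elements are disjoint unless one element descends from the other.

Since the $B_i$ are disjoint, $s_{w'}$ determines $w'$. It follows that
\[
\omega \cdot f = \kappa_{w'} \eta \qquad \mbox{for} \; \omega = \kappa_w \eta \; \mbox{and} \; f = s_w^{-1} s_{w'}
\]
is well defined. This is the sequence of letters met in going up the tree from $f$, with its labels. We have $D_{\omega \cdot f} = f^{-1} D_{\omega}$ and $(\omega \cdot f) \cdot f' = \omega \cdot (ff')$.

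\begin{lemma}
\label{t42}
i) Distinct elements of level $n$ in $D_{\omega}$ have centres more than $2 \lambda^n$ apart. Every point of $V$ lies within $c \lambda^n$ of such a centre, where $c$ depends only on $\lambda$.\\
ii) For compact $C \subset S$, the set $D_{\omega} \cap C$ is finite and locally constant in $\omega$.\\
iii) If $\omega \cdot f = \omega$ and $f \neq 1$, then $\omega = \kappa_w o_y$ and $f = s_w^{-1} a^n s_w$, where $n \neq 0$ and $\sigma^n y = y$. Only finitely many $\omega$ are fixed by some $f \neq 1$ in a given compact set.
\end{lemma}

\begin{proof}
Since the $B_i$ are allowed, the ball of a child has distance at least $\lambda - 1$ times its own radius from the boundary of the ball of its parent. Hence the ball of the $k$-th ancestor of $1$ contains $(\lambda - 1) \lambda^{k-1} B$. For $k$ large in terms of $C$, all elements of $D_{\omega} \cap C$ therefore descend from this ancestor. So $D_{\omega} \cap C$ depends only on $i_1 , \ldots , i_k$. Distinct elements of equal level have disjoint balls. This proves ii) and the first part of i).

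Let $x \in V$ and $r = \lambda^n$. An element $f$ of level $n + k \ge n$ has the descendant $f s_0^k$, of level $n$ and with the same centre. So it suffices to find $f \in D_{\omega}$ whose ball has radius between $r$ and a fixed multiple of $r$, and whose distance from $x$ is at most a fixed multiple of $r$.

Take the element $f$ of least level $\ge n$ with $x \in fB$. If its level exceeds $n$, then \eqref{eq:near} gives a child $f'$ of level $\ge n$ whose ball is within $(\lambda + 1) r$ of $x$. By minimality $x \notin f' B$, so there is a boundary point $x'$ of $f' B$ within $(\lambda + 1) r$ of $x$. If the level of $f'$ exceeds $n$ too, then \eqref{eq:near} gives a child $f''$ of $f'$, of level $\ge n$, whose ball is within $(\lambda + 1) r$ of $x'$. As $x'$ is a boundary point, the radius of $f'' B$ is at most $(\lambda + 1) r / (\lambda - 1)$. This proves i).

In iii) we have $\kappa_w \eta = \kappa_{w'} \eta$ with $w \neq w'$. So one word is the other followed by a non-empty word $w''$, and $\kappa_{w''} \eta = \eta$. By the definition of $\Sigma$, the word $w''$ consists of zeroes and $\eta = o_y$. This gives the first assertion.

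If $f$ lies in a fixed compact set, there are finitely many possible $n$, and hence finitely many possible $y$. The fixed point $v = s_w^{-1} (0)$ of $f$ in $V$ is bounded as well. The set $D_o = D_{o_y}$ does not depend on $y$ and is stable under left multiplication by $a^{\pm 1}$. Choose $k$ such that $e = a^k s_w \in D_o$ has level zero. Then $\omega = o_y \cdot s_w = o_{y'} \cdot e$, with $y'$ in the orbit of $y$. Since $e$ is an isometry and $e (v) = 0$, the centre of $e$ is bounded. By i) there are only finitely many such $e$.
\end{proof}

We now compactify $\Sigma$ without creating new periodic points. Choose a countable base $\Wh$ of the topology of $S$ which is stable under inversion. We require that each $W \in \Wh$ is relatively compact, has a single level $n$, and that its set of centres has diameter less than $\lambda^n$. On the clopen set
\[
\Sigma_W = \{ \omega \tei D_{\omega} \cap W \neq \emptyset \}
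\]
let $r_W (\omega)$ be the unique element of $D_{\omega} \cap W$, and put $\theta_W (\omega) = \omega \cdot r_W (\omega)$. Then $\theta_W : \Sigma_W \to \Sigma_{W^{-1}}$ is a homeomorphism with inverse $\theta_{W^{-1}}$. If $1 \notin W$, it has only finitely many fixed points by lemma \ref{t42} iii).

A clopen set $U \subset \Sigma_W$ without fixed points of $\theta_W$ is a union of three clopen sets, each disjoint from its image. We recall the argument, cf.\ \cite{BK}. Split $U$ into countably many clopen sets $U_1 , U_2 , \ldots$ with $\theta_W U_k \cap U_k = \emptyset$. Inductively give $\omega \in U_k$ the least of the colours $1, 2, 3$ which is not used by a point $\theta_W^{\pm 1} \omega$ in $U_1 \cup \ldots \cup U_{k-1}$. This colouring is locally constant, and its classes are the required sets.

Starting with the cylinder sets and adding countably many sets at a time, we obtain a countable Boolean algebra $\Bh$ of clopen subsets of $\Sigma$ with the following properties. It is a base of the topology. It is stable under taking preimages by each $\theta_W$. For every $U \in \Bh$ as in the last paragraph, it contains three such colour classes.

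Let $Z$ be the Stone space of $\Bh$. It is compact, metrizable and totally disconnected, and $\Sigma$ is a dense subspace. The closure $Z_W$ of $\Sigma_W$ is clopen. We view $m$ as a measure on $Z$.

\begin{lemma}
\label{t43}
The maps $\theta_W$ and $r_W$ extend continuously to $Z_W$. If $1 \notin W$, every fixed point of $\theta_W$ in $Z_W$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
The map $\theta_W$ extends because $\Bh$ is stable under preimages. Cover $\overline{W}$ by finitely many arbitrarily small $W' \in \Wh$ which meet $\overline{W}$. The sets $\Sigma_W \cap \Sigma_{W'}$ lie in $\Bh$ and cover $\Sigma_W$. On them we have $r_W = r_{W'} \in W'$, by lemma \ref{t42} i). So $r_W$ is a uniform limit of maps which are constant on the pieces of finite partitions in $\Bh$, and it extends.

Let $1 \notin W$ and $z \in Z_W \setminus \Sigma$. As $\theta_W$ has finitely many fixed points in $\Sigma$, the point $z$ lies in the closure of some $U \in \Bh$, $U \subset \Sigma_W$, which contains none of them. It then lies in the closure of a colour class $U'$. The sets $U'$ and $\theta_W U'$ are disjoint members of $\Bh$, so their closures are disjoint. Hence $\theta_W z \neq z$.
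\end{proof}

In particular the maps $\kappa_w$ extend to $Z$, since $\kappa_i = \theta_W$ for $s_i \in W$.

\medskip

\begin{proofof} {\bf theorem \ref{t41}}
The closed subsets of $S \times Z$ form a compact metrizable space in the Fell topology. The group $S$ acts on it continuously, by left translation in the first factor. For $z \in Z$ put
\[
x_z = \{ (r_W (z) , \theta_W (z)) \tei W \in \Wh , \; z \in Z_W \} \; .
\]
For $\omega \in \Sigma$ this is the set of all $(f , \omega \cdot f)$ with $f \in D_{\omega}$, and $x_{\omega \cdot f} = f^{-1} x_{\omega}$.

If $\omega_k \in \Sigma$ tend to $z$, then $x_{\omega_k} \to x_z$. Indeed, by lemma \ref{t43} every point of $x_z$ is a limit of points of the $x_{\omega_k}$. Conversely suppose that $(f_k , \omega_k \cdot f_k) \to (f , z')$ along a subsequence, and choose $W \ni f$. Then eventually $f_k = r_W (\omega_k)$, so that $(f , z') = (r_W (z) , \theta_W (z))$. Since $\Sigma$ is dense, it follows that $z \mapsto x_z$ is continuous. By continuity we have $x_{\kappa_w z} = s_w^{-1} x_z$.

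Let $\Hh$ be the closure of the set of all $s x_{\omega}$ with $s \in S$ and $\omega \in \Sigma$. It is compact and $S$-stable. Lemma \ref{t42} i) passes to the elements of $\Hh$, with a weak inequality. Moreover
\begin{equation}
\label{eq:root}
x = f x_z \qquad \mbox{whenever} \; x \in \Hh \; \mbox{and} \; (f , z) \in x \; .
\end{equation}
This holds for the sets $s x_{\omega}$, and it follows in general by continuity. Hence
\[
S_0 \times Z \longrightarrow \Hh \; , \quad (e , z) \longmapsto e x_z
\]
is a surjective local homeomorphism. For a small open $N \subset S_0$ it maps $N \times Z$ homeomorphically onto the open set of those $x$ which meet $N \times Z$. The changes of charts have the form $(e , z) \mapsto (e \, r_W (z) , \theta_W (z))$, with $W$ of level zero.

Suppose that $s x_z = x_z$ with $s \neq 1$. Then $(s , z) \in x_z$, so $s = r_W (z)$ and $\theta_W z = z$ for some $W$. We have $1 \notin W$, since otherwise $r_W$ would be the constant $1$. By lemma \ref{t43}, $z$ lies in $\Sigma$, and $s$ is as in lemma \ref{t42} iii). In particular $S_0$ acts freely on $\Hh$.

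We define
\[
M = G \backslash \Hh \qquad \mbox{and} \qquad \varphi (Gx) = G a x \; .
\]
The map $V \times Z \to M$, $(v , z) \mapsto G t_{-v} x_z$ is continuous, open and surjective. It is also locally injective. For let $h_k t_{-v_k} x_{z_k} = t_{-v'_k} x_{z'_k}$, where $h_k \in G$ and both $(v_k , z_k)$ and $(v'_k , z'_k)$ tend to $(v , z)$. As $G$ is compact and acts freely, $h_k \to 1$. The charts of $\Hh$ then show that $(v_k , z_k) = (v'_k , z'_k)$ for large $k$.

Thus $M$ is a compact lamination with transversal $Z$ and changes of charts $(v , z) \mapsto (r_W (z)^{-1} v , \theta_W (z))$. Its leaves are copies of $V$. Since $a x_z = x_{\kappa_0 z}$, the homeomorphism $\varphi$ is given in the charts by
\begin{equation}
\label{eq:phi}
\varphi (v , z) = (av , \kappa_0 z) \; .
\end{equation}
For $W$ of level zero, $\theta_W$ is made up of countably many maps $\kappa_w \eta \mapsto \kappa_{w'} \eta$ in which $s_w$ and $s_{w'}$ have the same level. So it preserves $m$, and $m$ is an invariant transverse measure. The resulting measure $\mu_0$ is preserved by $\varphi$, because $a$ multiplies volumes by $q^d$ and $\kappa_0$ multiplies $m$ by $q^{-d}$.

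We prove a). Suppose that $h a^n x = x$ with $h \in G$ and $n \ge 1$. By the description of the stabilizers we have $x = s x_{o_y}$ for some $s \in S$ and $y \in \Pi$, and $s^{-1} h a^n s = a^n$. Comparing fixed points in $V$ gives $s (0) = 0$, i.e.\ $s \in G a^{\Z}$. Since $a x_{o_y} = x_{o_{\sigma y}}$, the periodic points of $\varphi$ are exactly the $G x_{o_y}$, and $\varphi$ permutes them as $\sigma$ does. They are distinct, because an element of $\Hh$ has at most one point of level zero with centre $0$.

For c), let $C_k$ be the closure in $Z$ of the set of sequences whose first $k$ entries are those of $o_y$. The $C_k$ form a neighbourhood base at $o_y$. If $\sigma^n y = y$, then $\kappa_0^n C_k = C_{k+n}$ for $k \ge 1$. Now c) follows from \eqref{eq:phi}.

For b), take $x \in \Hh$ and a word $w$. Choose $(f , z) \in x$ such that $f s_w$ has level zero. By \eqref{eq:root} we have $x = f s_w x_{\kappa_w z}$. So the leaf of $Gx$ meets the transversal in $\kappa_w Z$. Every non-empty clopen subset of $Z$ contains a set of this form, and hence the leaf is dense.

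It remains to find the type. We attach to $x \in \Hh$ the derivative at $0$ of $v \mapsto G t_{-v} x$. This identifies $\Hh$ with a reduction to $G$ of the frame bundle of $M$. Parallel transport becomes $x \mapsto t_{-v} x$, and $p \mapsto T \varphi \circ p \circ a^{-1}$ becomes $x \mapsto ax$. By proposition \ref{t23} we only have to show that $V$ acts ergodically on $\Hh$.

Let $\psi$ be a bounded measurable $V$-invariant function. Then $\psi (t_v h x_{\omega}) = \Psi (\omega) (h)$ almost everywhere, for a measurable map $\Psi : \Sigma \to L^2 (G)$. Let $R$ denote right translation on $L^2 (G)$. If $s_w$ and $s_{w'}$ have the same level, the relation $x_{\kappa_{w'} \eta} = s_{w'}^{-1} s_w x_{\kappa_w \eta}$ gives
\begin{equation}
\label{eq:cocycle}
\Psi (\kappa_{w'} \eta) = R (\mbox{linear part of} \; s_{w'}^{-1} s_w) \, \Psi (\kappa_w \eta) \qquad \mbox{for almost all} \; \eta \; .
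\end{equation}
We apply this to the words $wi$ and $w 0^{n_i}$. Let $k_w$ be the unitary factor in the linear part of $s_w$, an element of the normalizer of $G$. We find
\begin{equation}
\label{eq:swap}
\Psi (\kappa_w \kappa_0^{n_i} \eta) = R (k_w^{-1} h_i k_w) \, \Psi (\kappa_w \kappa_i \eta) \; .
\end{equation}
By the martingale convergence theorem, almost every $\omega$ satisfies
\[
\int_{\Sigma} \| \Psi (\kappa_w \eta) - \Psi (\omega) \| \, dm (\eta) \longrightarrow 0
\]
as $w$ runs through the initial words of $\omega$. The same then holds with $\kappa_i \eta$ or $\kappa_0^{n_i} \eta$ in place of $\eta$, because these maps multiply $m$ by $p_i$. Pass to a subsequence along which $k_w$ tends to some $k$. By \eqref{eq:swap}, $\Psi (\omega)$ is fixed by $R (k^{-1} h_i k)$ for all $i$. These elements are dense in $G$, so $\Psi (\omega)$ is a constant function on $G$.

Now \eqref{eq:cocycle} says that $\Psi$ is invariant under finite permutations of the letters $i_k$. As $m$ is a product measure with identical factors, $\Psi$ is constant by the zero-one law of Hewitt and Savage \cite{HS}.
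\end{proofof}

\section{The varieties which have a model}
\label{sec:5}

\begin{theorem}
\label{t51}
A variety $Y$ of dimension $d$ over $\F_q$ has a model if and only if \eqref{eq:crit} holds for a closed subgroup $G \subset U(d)$ and an element $u \in U(d)$ normalizing $G$. In this case the model can be chosen with the properties b) and c) of theorem \ref{t41}, and the index formula \eqref{eq:ind} holds on it.
\end{theorem}

\begin{proof}
Averaging over $G$ is the projection onto the invariants. So for all $n \ge 0$ we have
\begin{equation}
\label{eq:molien}
\sum_j (-1)^j \Tr (a^{*n} \tei (\Lambda^j)^G) = \int_G {\det}_{\R} (1 - a^n h) \, dh = \int_G | \det (1 - a^n h) |^2 \, dh \; .
\end{equation}
On the other hand $\card Y (\F_{q^n}) = \sum_j (-1)^j \Tr (\Fr^n \tei H^j)$. In both alternating sums the eigenvalues in degree $j$ have absolute value $q^{j/2}$, so there is no cancellation between degrees. The sequences $(\beta^n)_{n \ge 1}$ for distinct $\beta \neq 0$ are linearly independent. Hence \eqref{eq:crit} is equivalent to \eqref{eq:Pj}.

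A model of $Y$ has some type $(G , u)$ by proposition \ref{t22}, and then \eqref{eq:Pj} holds. Conversely assume \eqref{eq:Pj}, and apply theorem \ref{t41} to $\Pi = Y (\oF_q)$ with its Frobenius permutation. The suspension satisfies (M1) by a), and it satisfies (M2) because it has type $(G , u)$.
\end{proof}

\begin{cor}
\label{t52}
i) Projective spaces and Grassmannians have models. Products of varieties with models have models, and so do projective bundles over them.\\
ii) If $Y$ has a model, then $\chi (Y) \ge 0$ and its Betti numbers satisfy $b_j \le \binom{2d}{j}$. A curve has a model if and only if its genus is $0$ or $1$.
\end{cor}

\begin{proof}
For the Grassmannian of $r$-planes in $(r+s)$-space let $G$ be the image of $U(r) \times U(s)$ acting on $\C^r \otimes \C^s$, and let $u = 1$. By \'E.~Cartan's theorem on compact symmetric spaces, $(\Lambda^{\bullet})^G$ is the cohomology of the complex Grassmannian. It has one basis element of degree $2k$ for each Schubert cell of dimension $k$, and \eqref{eq:crit} follows. Condition \eqref{eq:crit} is stable under products. A projective bundle has the zeta function of a product with a projective space.

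The inequalities in ii) follow from \eqref{eq:Pj}, and from \eqref{eq:molien} for $n = 0$. A curve of genus $0$ or $1$ over $\F_q$ has a rational point, so it is covered by section \ref{sec:3}.
\end{proof}

\begin{cor}
\label{t53}
A surface $Y$ has a model exactly in the following cases.\\
i) $Y$ has the zeta function of an abelian surface.\\
ii) $Y$ has the zeta function of $E \times \PP^1$ for an elliptic curve $E$.\\
iii) $b_1 = 0$ and $b_2 \in \{ 1, 2, 4 \}$.\\
iv) $b_1 = 0$, $b_2 \in \{ 3, 6 \}$ and $\det (\Fr \tei H^2) = q^{b_2}$.
\end{cor}

\begin{proof}
Assume \eqref{eq:Pj}. Then $b_1 = 2 \dim_{\C} V^G$. Recall that $Y$ and its Albanese variety have the same $P_1$. If $b_1 = 4$, then $G = 1$ and we are in case i). If $b_1 = 2$, then $G$ acts on the line orthogonal to $V^G$ by a non-trivial character. The invariants are then generated by the forms on $V^G$ and the area form of this line, which gives ii). Conversely, in cases i) and ii) a model exists by the above.

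Now let $V^G = 0$. The representation $\Lambda^2$ of $U(2)$ is the sum of the line of the K\"ahler form, of $\det \oplus \det^{-1}$, and of the $3$-dimensional adjoint representation. The map $(\det , \mathrm{Ad}) : U(2) \to U(1) \times SO(3)$ is surjective. The $G$-invariants have dimension $0$ or $2$ in the second summand, and $0$, $1$ or $3$ in the third. Hence $b_2 \in \{ 1, 2, 3, 4, 6 \}$. For $b_2 = 3$ or $6$ the invariants are a sum of whole summands, so that $u$ acts on them with determinant $1$.

Conversely assume iii) or iv). An ample class gives the eigenvalue $1$ of $q^{-1} \Fr$ on $H^2$. The other $b_2 - 1$ eigenvalues are those of a real orthogonal matrix, of determinant $1$ in case iv). They are realized as follows, where $c$ is a suitable scalar of absolute value one.
\begin{center}
\begin{tabular}{c|l|l}
$b_2$ & $G$ & $u$ \\ \hline
$1$ & $U(2)$ & $1$ \\
$2$ & diagonal torus of $U(2)$ & $1$ or the transposition \\
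$3$ & $SU(2)$ & $c$ \\
$4$ & diagonal torus of $SU(2)$ & $c$, or $c$ times the Weyl element \\
$6$ & $\{ \pm 1 \}$ & a suitable element of $U(2)$
\end{tabular}
\end{center}
In the last line we use that every element of $SO(5)$ is conjugate to one in $SO(2) \times SO(3)$. None of these groups has invariants in odd degree, so \eqref{eq:Pj} holds.
\end{proof}

\begin{rems}
1) K3, Enriques and cubic surfaces have no model. The blow-up of $\PP^2$ in two rational points has a model, whereas the blow-up in a pair of conjugate points has none.\\
2) The complex structure is not needed in the proof of theorem \ref{t51}. For Riemannian leaves of dimension $2d$ the same theorem holds with $O(2d)$ in place of $U(d)$ and with the real determinant, as in \eqref{eq:molien}.\\
3) In theorem \ref{t41} each closed orbit is transversally attracting, but we do not obtain a contraction which is uniform on $M$. The solenoids of theorem \ref{t31} do contract uniformly. We do not know whether every $Y$ satisfying \eqref{eq:crit} has a model with this additional property.
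\end{rems}

\section{A transversal index formula with coefficients}
\label{sec:6}

Let $Y$ be an arbitrary variety of dimension $d$ over $\F_q$. Let $X$ be the system given by theorem \ref{t41} for $G = U(d)$, $u = 1$ and $\Pi = Y (\oF_q)$. It satisfies (M1), but its harmonic forms are those of a model of $\PP^d$. We correct this by introducing coefficients.

For $0 \le j \le d$ let $R_j$ be the multiset of eigenvalues of $\Fr$ on the primitive part of $H^j$, for an ample class defined over $\F_q$. By the hard Lefschetz theorem (\cite{De2}, 4.1.1), the eigenvalues on $H^k$ are the numbers
\begin{equation}
\label{eq:hl}
q^r \beta \qquad \mbox{with} \quad \beta \in R_j \; , \quad j + 2r = k \; , \quad 0 \le r \le d - j \; .
\end{equation}
Choose finite dimensional Hilbert spaces $Q_j$ with unitary one-parameter groups $U_j (t)$, such that $q^{j/2} U_j (\log q)$ has the eigenvalues $R_j$. For $j = 0$ we take $Q_0 = \C$ and $U_0 (t) = 1$. We regard $Q_j$ as a constant bundle on $X$, and let the flow act on its sections by $\phi^{t*} s = U_j (t) \circ s \circ \phi^t$.

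Let $T$ be the complex tangent bundle of $\FL$, with the isometric action $e^{-t/2} T \phi^t$ of the flow. We define
\[
\Eh^+ = \bigoplus_{j=0}^d Q_j \otimes \Lambda^j T \qquad \mbox{and} \qquad \Eh^- = \bigoplus_{j=1}^d Q_j \otimes \Lambda^j T \otimes (\Lambda^d T)^{\otimes 2} \; .
\]
These are hermitian bundles which are flat along the leaves. Put $\Eh = \Eh^+ \oplus \Eh^-$, and let $\Ind_t (d_{\FL} , \Eh)$ be the difference of the transversal indices of the de Rham complexes with values in $\Eh^+$ and in $\Eh^-$. For a point $x$ on a closed orbit $\gamma$ we set
\[
\mathrm{str}_{\gamma} (k) = \Tr (\phi^{kl (\gamma) *} \tei \Eh^+_x) - \Tr (\phi^{kl (\gamma) *} \tei \Eh^-_x) \; .
\]

\begin{theorem}
\label{t61}
For every variety $Y$ over $\F_q$ the following holds.\\
i) $\Harm^k (X , \Eh^+)$ has an orthogonal basis of eigenvectors of the flow. The eigenvalues are the $e^{t \rho}$, where $\rho$ runs over the zeroes of $P_k (q^{-s})$ with multiplicities. Moreover $\Harm^k (X , \Eh^-) = 0$.\\
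ii) We have $\mathrm{str}_{\gamma} (k) = 1$ for all closed orbits $\gamma$ and all $k \in \Z$.\\
iii) The explicit formula \eqref{eq:ef} agrees term by term with the identity
\begin{align*}
\Ind_t (d_{\FL} , \Eh) = {} & \chi (Y) \log q \cdot \delta_0 + \sum_{\gamma} l (\gamma) \sum_{k \ge 1} \mathrm{str}_{\gamma} (k) \, \delta_{kl (\gamma)} \\
& + \sum_{\gamma} l (\gamma) \sum_{k \le -1} e^{dkl (\gamma)} \, \mathrm{str}_{\gamma} (k) \, \delta_{kl (\gamma)} \; .
\end{align*}
\end{theorem}

\begin{proof}
As a representation of $U(d)$, the space $\Lambda^k$ is the sum of the $\Lambda^{k-r} V^* \otimes \Lambda^r V$. By Pieri's rule, $\Lambda^r V \otimes \Lambda^j V$ contains $\Lambda^{k-r} V$ if and only if $k - r = r + j \le d$, and then with multiplicity one. So $(\Lambda^k \otimes \Lambda^j V)^{U(d)}$ is a line if $k = j + 2r$ with $0 \le r \le d - j$, and it is zero otherwise.

In the first case \eqref{eq:type} shows that $\Harm^k (X , \Lambda^j V)$ has an orthogonal eigenbasis with the exponents $k/2 + 2 \pi i \nu / \log q$, $\nu \in \Z$. After tensoring with $Q_j$ the exponents are the $\rho$ with $q^{\rho} = q^r \beta$, for $\beta \in R_j$. By \eqref{eq:hl} this proves the assertion about $\Eh^+$.

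All weights of $\Lambda^k$ have coordinates $\ge -1$, and all weights of $\Lambda^j V \otimes (\Lambda^d V)^{\otimes 2}$ have coordinates $\ge 2$. Their tensor product therefore has no invariants. By \eqref{eq:type} there are no harmonic forms with values in $\Eh^-$. This proves i).

By theorem \ref{t41} c) with $u = 1$, the return map of a closed orbit acts on $T_x \FL$ by the scalar $e^{l (\gamma) / 2}$. Its isometric action on $T_x$ is thus the identity. The summands with $j \ge 1$ contribute equally to the two traces, and the summand $Q_0$ contributes $1$. This proves ii).

By i) the operators $S_k (\alpha)$ are of trace class, and $\Ind_t (d_{\FL} , \Eh) (\alpha)$ is the left hand side of \eqref{eq:ef}. By ii) and (M1), the orbit $\gamma_y$ gives the terms of $y$ on the right hand side.
\end{proof}

\begin{thebibliography}{De2}
\bibitem[AP]{AP} J.~Anderson, I.~Putnam, Topological invariants for substitution tilings and their associated $C^*$-algebras. Ergodic Theory Dynam. Systems {\bf 18} (1998), 509--537.
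\bibitem[BK]{BK} A.~B{\l}aszczyk, D.~Y.~Kim, A topological version of a combinatorial theorem of Kat\v{e}tov. Comment. Math. Univ. Carolin. {\bf 29} (1988), 657--663.
\bibitem[De1]{De1} P.~Deligne, La conjecture de Weil I. Publ. Math. IH\'ES {\bf 43} (1974), 273--307.
\bibitem[De2]{De2} P.~Deligne, La conjecture de Weil II. Publ. Math. IH\'ES {\bf 52} (1980), 137--252.
\bibitem[Dem]{Dem} M.~Demazure, Lectures on $p$-divisible groups. Lecture Notes in Math. {\bf 302}, Springer 1972.
\bibitem[D1]{D1} C.~Deninger, On the nature of the ``explicit formulas'' in analytic number theory --- a simple example. arXiv:math/0204194.
\bibitem[D2]{D2} C.~Deninger, Analogies between analysis on foliated spaces and arithmetic geometry. arXiv:0709.2801.
\bibitem[FL]{FL} O.~Filali, F.~Lemma, Abelian varieties and transversal index theorems. arXiv:1608.08555.
\bibitem[F]{F} N.~P.~Frank, Tilings with infinite local complexity. arXiv:1312.4987.
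\bibitem[HS]{HS} E.~Hewitt, L.~J.~Savage, Symmetric measures on Cartesian products. Trans. Amer. Math. Soc. {\bf 80} (1955), 470--501.
\bibitem[K]{K} M.~Kat\v{e}tov, A theorem on mappings. Comment. Math. Univ. Carolin. {\bf 8} (1967), 431--433.
\bibitem[L]{L} E.~Leichtnam, Scaling group flow and Lefschetz trace formula for laminated spaces with $p$-adic transversal. arXiv:math/0603576.
\bibitem[MS]{MS} C.~C.~Moore, C.~Schochet, Global analysis on foliated spaces. MSRI Publ. {\bf 9}, Springer 1988.
\bibitem[Mu]{Mu} D.~Mumford, Abelian varieties. Oxford University Press 1970.
\bibitem[R]{R} C.~Radin, The pinwheel tilings of the plane. Ann. of Math. {\bf 139} (1994), 661--702.
\bibitem[Sp]{Sp} C.~Springer, The structure of the group of rational points of an abelian variety over a finite field. arXiv:2006.00637.
\bibitem[Z]{Z} R.~J.~Zimmer, Ergodic theory and semisimple groups. Birkh\"auser 1984.
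\end{thebibliography}
\end{document}
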